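\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EV}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\simp}{\overline{\nabla}_{\!\infty}}
\newcommand{\RANKED}{\mathtt{RANKED}}
\newcommand{\SSSP}{\mathtt{SSSP}}
\newcommand{\FV}{\mathtt{FV}}
\newcommand{\EKP}{\mathtt{EKP}}
\newcommand{\PD}{\mathtt{PD}}
\newcommand{\BESQ}{\mathtt{BESQ}}
\newcommand{\MP}{\mathtt{MP}}
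\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Ranked masses via means and covariances]{Ranked masses of two-parameter Fleming--Viot diffusions via means and covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel proved that the ranked atom sizes of the two-parameter Fleming--Viot diffusion evolve as Petrov's diffusion on the Kingman simplex. We give a short proof, for all $\alpha\in(0,1)$, $\theta>-\alpha$ and all initial states. For $\theta\ge0$, the transition kernel of the underlying superprocess gives the means and covariances of the power sums of atom sizes in closed form. Formally, they are those of $-\theta/\alpha$ independent squared Bessel processes of dimension $-2\alpha$. It\^o's formula and a finite-dimensional linear differential equation then identify the ranked process. Negative $\theta$ is reached by adding one more squared Bessel process.
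\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The infinitely-many-neutral-alleles model of Ethier and Kurtz \cite{EK81} has a two-parameter version, due to Petrov \cite{Petrov09}, which lists allele frequencies in decreasing order and forgets the allelic types. Feng and Sun \cite{FS10} asked for a measure-valued process that retains the types. Candidates were built by Forman, Rizzolo, Shi and Winkel \cite{FRSW22} for $\theta\ge0$ and by Shi and Winkel \cite{SW} for $\theta<0$. Forman, Pal, Rizzolo and Winkel \cite{FPRW23} then proved that their ranked atom sizes do follow Petrov's diffusion. This paper gives a simpler proof of that theorem, based on the exact calculation of one mean and one variance.

Fix $\alpha\in(0,1)$ and $\theta>-\alpha$. Petrov's diffusion lives on the Kingman simplex
\[
 \simp:=\Big\{\bx=(x_1,x_2,\ldots)\colon x_1\ge x_2\ge\cdots\ge0,\ \sum\nolimits_{i}x_i\le1\Big\},
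\]
which is compact in the product topology. The functions $q_m(\bx)=\sum_ix_i^{m+1}$, $m\ge1$, are continuous, are algebraically independent and separate points. In particular, $\cF:=\mathbb{R}[q_1,q_2,\ldots]$ is dense in $C(\simp)$. Petrov's pre-generator on $\cF$ is given, where $\sum_ix_i=1$, by
\[
 \cB=\sum_{i}x_i\frac{\partial^2}{\partial x_i^2}-\sum_{i,j}x_ix_j\frac{\partial^2}{\partial x_i\partial x_j}-\sum_{i}(\theta x_i+\alpha)\frac{\partial}{\partial x_i},
\]
and on all of $\simp$, with the convention $q_0:=1$, by
\begin{equation}\label{eq:B}
\begin{split}
 \cB={}&\sum_{l,m\ge1}(l+1)(m+1)(q_{l+m}-q_lq_m)\frac{\partial^2}{\partial q_l\partial q_m}\\
 &+\sum_{m\ge1}(m+1)\big((m-\alpha)q_{m-1}-(m+\theta)q_m\big)\frac{\partial}{\partial q_m}.
\end{split}
\end{equation}
Its closure in $C(\simp)$ generates the Feller semi-group $(T_t,\,t\ge0)$ of a diffusion, whose law from $\bx$ is denoted by $\EKP_\bx(\alpha,\theta)$. These facts are in \cite[Introduction and Section 2.2]{Petrov09}. For other approaches to this diffusion see \cite{CDERS17,FS10}, and for different labeled models, obtained from Dirichlet forms, see \cite{FS26}.

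We now recall the measure-valued processes for $\theta\ge0$, leaving negative $\theta$ to Section \ref{sec:neg}. Let $\cM^a$ be the set of finite purely atomic measures on $[0,1]$, let $\|\mu\|$ denote total mass, and let $\cM^a_1=\{\mu\in\cM^a\colon\|\mu\|=1\}$. The transition kernel has two ingredients, both depending on a rate $r>0$.

The first, for $\vartheta>0$, is the random measure $\Xi_{\vartheta,r}:=G\sum_i\xi_i\delta(U_i)$. Here $G$ is a gamma variable of shape $\vartheta$ and rate $r$, the sequence $(\xi_i)$ has the Poisson--Dirichlet law $\PD(\alpha,\vartheta)$, the $U_i$ are uniform on $[0,1]$, and all of these are independent. We put $\Xi_{0,r}:=0$.

The second describes the progeny of an atom $b\delta(u)$, $b>0$. Take independent $I$, $L$ and $\Xi_{\alpha,r}$, where $I$ is Bernoulli with mean $1-e^{-br}$ and $L$ is positive with
\begin{equation}\label{eq:L}
 \EV\big[e^{-\lambda L}\big]=\Big(\frac{r+\lambda}{r}\Big)^{\alpha}\,\frac{e^{br^2/(r+\lambda)}-1}{e^{br}-1},\qquad\lambda\ge0.
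\end{equation}
Let $Q_{b,u,r}$ be the law of $I\cdot(L\delta(U)+\Xi_{\alpha,r})$, where $U$ is either $u$ or a fresh uniform location. The probability of choosing $u$ is a function of $(b,r,L)$ given in \cite[Section 1.1]{FRSW22}; its value plays no role here.

\begin{definition}[Transition kernel \cite{FRSW22}]\label{def:kernel}
Let $\theta\ge0$, $s>0$ and $r=1/(2s)$. Let $\mu=\sum_ib_i\delta(u_i)\in\cM^a$, with the $u_i$ distinct. Then $K^{\alpha,\theta}_s(\mu,\,\cdot\,)$ is the law of $\Xi_{\theta,r}+\sum_i\Pi_i$, where $\Pi_i\sim Q_{b_i,u_i,r}$ and all summands are independent.
\end{definition}

These kernels form the semi-group of a Markov process whose paths are continuous in total variation \cite[Theorem 1.2 and Corollary 5.5]{FRSW22}.\footnote{Results of \cite{FRSW22,SW} are numbered as they are cited in the January 2021 arXiv version of \cite{FPRW23}.} This is the self-similar superprocess, with law $\SSSP_\mu(\alpha,\theta)$ when started from $\mu$. Given $(\mu_s,\,s\ge0)\sim\SSSP_\pi(\alpha,\theta)$ with $\pi\in\cM^a_1$, its \emph{de-Poissonization} is
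\begin{equation}\label{eq:dePoi}
 \pi_t:=\frac{\mu_{\rho(t)}}{\|\mu_{\rho(t)}\|},\qquad\text{where }\ \rho(t):=\inf\Big\{s\ge0\colon\int_0^s\frac{dv}{\|\mu_v\|}>t\Big\},\quad t\ge0.
\end{equation}
This is the Fleming--Viot process $\FV_\pi(\alpha,\theta)$. Write $\RANKED(\pi)\in\simp$ for the atom sizes of $\pi\in\cM_1^a$ in decreasing order, padded with zeros if necessary.

\begin{theorem}[Forman, Pal, Rizzolo and Winkel \cite{FPRW23}]\label{thm:main}
Let $\alpha\in(0,1)$, $\theta>-\alpha$ and $\pi\in\cM^a_1$. If $(\pi_t,\,t\ge0)\sim\FV_\pi(\alpha,\theta)$, then $(\RANKED(\pi_{t/2}),\,t\ge0)$ has law $\EKP_{\RANKED(\pi)}(\alpha,\theta)$.
\end{theorem}

The proof in \cite{FPRW23} first shows by coupling that the ranked process is Markov. It finds the generator on $\cF$ by bounding sums over tuples of atoms from above and below, using Jacobi and Wright--Fisher diffusions embedded in $\FV(\alpha,\theta)$. This identifies the semi-group on $\mathbf{L}^2$ of the stationary law. To pass from almost every initial state to every initial state, it appeals to the regularity theory of interval partition evolutions \cite{FRSW23,SW}. The cases $\alpha=\frac12$, $\theta\in\{0,\frac12\}$ go back to \cite{FPRW16}, for interval partitions. The Wright--Fisher method is taken further in \cite{FRSW23}, where interval partition evolutions with $\theta\ge0$ are matched with the ordered diffusions of \cite{RR}.

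Our proof does its calculation before de-Poissonization, while the progenies of different atoms are still independent, so that means and variances add. Proposition \ref{prop:moments} gives them exactly, for all power sums of atom sizes. They determine drifts and brackets, and It\^o's formula takes care of products. The outcome is a martingale problem that holds from every initial state and yields the Markov property and the semi-group together. There are no error terms to estimate, and we need no embedded diffusions, stationarity, $\mathbf{L}^2$-theory or interval partitions. From \cite{FRSW22,SW} we use only the existence and path-continuity of the superprocesses. The remaining inputs are Petrov's construction as stated above, two moments of $\PD(\alpha,\vartheta)$, and standard stochastic calculus \cite{RY}.

We have not seen Proposition \ref{prop:moments} elsewhere, but the ideas around it have precedents. Its formulas treat $-\theta/\alpha$ as a number of particles, which is literally the case in the degenerate series $\alpha<0$, $\theta=-N\alpha$ of \cite{Petrov09}. Olshanski \cite{Olshanski} uses continuation in the number of particles to construct diffusions on the Thoma cone. Normalizing and time-changing a branching diffusion by stochastic calculus is classical \cite{KS88,Pal13,Shiga90,WY98}. The finite-dimensional invariant subspaces in our last step are familiar from \cite{BO09,EK81,Petrov09} and from polynomial processes \cite{CKT12}, and \cite{FPRW23} relies on them to obtain a core.

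Section \ref{sec:power} computes the moments of $\SSSP(\alpha,\theta)$ and turns them into a martingale problem. Section \ref{sec:ident} de-Poissonizes this martingale problem and proves Theorem \ref{thm:main}, first for $\theta\ge0$ and then for $\theta<0$.

\section{Power sums of atom sizes in $\SSSP(\alpha,\theta)$}\label{sec:power}

For a polynomial $f\in\mathbb{R}[z]$ and a measure $\mu\in\cM^a$ with atom sizes $(b_i)$, define
\begin{equation}\label{eq:stat}
 \mu[f]=\mu[f]_\theta:=\sum_i\big(f(b_i)-f(0)\big)-\frac{\theta}{\alpha}f(0).
\end{equation}
The series converges absolutely because $\sum_ib_i<\infty$. Thus $f\mapsto\mu[f]$ is the linear map with $\mu[z^k]=\sum_ib_i^k$ for $k\ge1$ and $\mu[1]=-\theta/\alpha$.

\subsection{The squared Bessel generator on polynomials}

A squared Bessel process $\BESQ_b(-2\alpha)$ solves $dZ_s=-2\alpha\,ds+2\sqrt{Z_s}\,dB_s$ from $Z_0=b$, with $B$ a Brownian motion, until it is absorbed at $0$, which happens in finite time. The associated differential operator $\cD f:=2zf''-2\alpha f'$ satisfies
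\begin{equation}\label{eq:D}
 \cD z^k=2k(k-1-\alpha)z^{k-1},\qquad\cD(fg)=g\,\cD f+f\,\cD g+4zf'g'.
\end{equation}
Since $\cD$ lowers degrees, $P_s:=e^{s\cD}$ is defined on $\mathbb{R}[z]$ by a terminating series. We use $P_s$ only algebraically; it does not preserve positivity. Write $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{lemma}\label{lm:P}
Let $b,s>0$ and $r=1/(2s)$, and let $I$ and $L$ be as in the definition of $Q_{b,u,r}$. For all $k\ge0$ and $f\in\mathbb{R}[z]$,
\[
 (P_sz^k)(0)=(-\alpha)_k\,r^{-k}\qquad\text{and}\qquad\EV\big[If(L)\big]=P_sf(b)-e^{-br}P_sf(0).
\]
\end{lemma}

\begin{proof}
The function
\[
 \psi_\lambda(s,z):=(1+2s\lambda)^\alpha\exp\Big(-\frac{\lambda z}{1+2s\lambda}\Big)
\]
solves $\partial_s\psi_\lambda=\cD\psi_\lambda$ with $\psi_\lambda(0,z)=e^{-\lambda z}$. Hence $(-\partial_\lambda)^k\psi_\lambda|_{\lambda=0}$ is a polynomial in $(s,z)$ that solves the same equation with initial value $z^k$, so it equals $P_sz^k$. Setting $z=0$ gives the first claim. Next, \eqref{eq:L} can be rewritten as
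\[
 \EV\big[Ie^{-\lambda L}\big]=\psi_\lambda(s,b)-e^{-br}\psi_\lambda(s,0).
\]
Differentiating $k$ times at $\lambda=0$ gives the second claim for $f=z^k$, and linearity gives it for all $f$.
\end{proof}

\subsection{Means and covariances}

\begin{proposition}\label{prop:moments}
Let $\theta\ge0$, $\mu\in\cM^a$, $s>0$ and $\mu_s\sim K_s^{\alpha,\theta}(\mu,\,\cdot\,)$. For all $f,g\in\mathbb{R}[z]$,
\[
 \EV\big[\mu_s[f]\big]=\mu[P_sf]\qquad\text{and}\qquad\Cov\big(\mu_s[f],\mu_s[g]\big)=\mu\big[P_s(fg)-P_sf\,P_sg\big].
\]
\end{proposition}

\begin{proof}
By polarization we may take $g=f$. Since $P_s1=1$, adding a constant to $f$ shifts both sides of the first formula equally and changes neither side of the second. So assume $f(0)=0$, and put
\[
 a:=P_sf,\qquad c:=P_s(f^2)-a^2.
\]
The measures added in Definition \ref{def:kernel} a.s.\ have no atom locations in common. Therefore
\begin{equation}\label{eq:sum}
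 \mu_s[f]=\Xi_{\theta,r}[f]+\sum_i\Pi_i[f]
\end{equation}
is a sum of independent variables. We compute the mean and variance of each.

Let $\vartheta>0$, $\kappa=-\vartheta/\alpha$ and $(\xi_i)\sim\PD(\alpha,\vartheta)$. The Ewens--Pitman formula \cite{Pitman95} for one and two blocks, in the form given in \cite[Section 2.3]{Petrov09}, states that for $j,k\ge1$
\[
 \EV\sum_i\xi_i^k=\kappa\,\frac{(-\alpha)_k}{(\vartheta)_k},\qquad
 \EV\sum_{i\ne i'}\xi_i^j\xi_{i'}^k=\kappa(\kappa-1)\,\frac{(-\alpha)_j(-\alpha)_k}{(\vartheta)_{j+k}}.
\]
The gamma variable $G$ in $\Xi_{\vartheta,r}$ has moments $\EV[G^k]=(\vartheta)_kr^{-k}$, which cancel the denominators. By linearity and the first part of Lemma \ref{lm:P},
\[
 \EV\sum_if(G\xi_i)=\kappa\,a(0),\qquad\EV\sum_{i\ne i'}f(G\xi_i)f(G\xi_{i'})=\kappa(\kappa-1)\,a(0)^2,
\]
and likewise $\EV\sum_if(G\xi_i)^2=\kappa\,P_s(f^2)(0)$. Hence
\begin{equation}\label{eq:Xi}
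 \EV\big[\Xi_{\vartheta,r}[f]\big]=-\frac{\vartheta}{\alpha}\,a(0),\qquad\Var\big(\Xi_{\vartheta,r}[f]\big)=-\frac{\vartheta}{\alpha}\,c(0).
\end{equation}
This is trivially true for $\vartheta=0$ as well.

Now let $\Pi\sim Q_{b,u,r}$, so that $\Pi[f]=I\,(f(L)+\Xi_{\alpha,r}[f])$. Integrating out $\Xi_{\alpha,r}$ by \eqref{eq:Xi} with $\vartheta=\alpha$, we see that the first two moments of $\Pi[f]$ are $\EV[If_1(L)]$ and $\EV[If_2(L)]$, where
\[
 f_1:=f-a(0),\qquad f_2:=(f-a(0))^2-c(0).
\]
The polynomials $P_sf_1=a-a(0)$ and $P_sf_2=(a-a(0))^2+c-c(0)$ both vanish at $0$. By the second part of Lemma \ref{lm:P}, the two moments are their values at $b$. Thus
\begin{equation}\label{eq:Pi}
 \EV\big[\Pi[f]\big]=a(b)-a(0),\qquad\Var\big(\Pi[f]\big)=c(b)-c(0).
\end{equation}

By \eqref{eq:Xi} and \eqref{eq:Pi}, the means and variances of the terms of \eqref{eq:sum} are absolutely summable, so the series also converges in mean square. By \eqref{eq:stat}, they add up to $\mu[a]$ and $\mu[c]$.
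\end{proof}

\subsection{A martingale problem for power sums}

From now on, $(\cG_s,\,s\ge0)$ denotes the usual augmentation of the natural filtration of the process $(\mu_s,\,s\ge0)$ under discussion.

\begin{definition}\label{def:MP}
Let $\theta>-\alpha$. An $\cM^a$-valued process $(\mu_s,\,s\ge0)$ \emph{solves $\MP(\theta)$ up to} a stopping time $H\le\infty$ if the processes
\[
 N^f_s:=\mu_s[f]_\theta-\mu_0[f]_\theta-\int_0^s\mu_v[\cD f]_\theta\,dv,\qquad f\in\mathbb{R}[z],
\]
stopped at $H$, are continuous local martingales with $d\langle N^f,N^g\rangle_s=\mu_s[4zf'g']_\theta\,ds$ up to time $H$.
\end{definition}

\begin{proposition}\label{prop:MP}
For $\theta\ge0$ and $\mu\in\cM^a$, an $\SSSP_\mu(\alpha,\theta)$ solves $\MP(\theta)$ up to $H=\infty$.
\end{proposition}

\begin{proof}
If $\|\nu\|,\|\nu'\|\le R$, then $|\nu[f]-\nu'[f]|\le\max_{[0,R]}|f'|\sum_u|\nu\{u\}-\nu'\{u\}|$. So $s\mapsto\mu_s[f]$ is continuous, by continuity in total variation.

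The moments in Proposition \ref{prop:moments} are polynomials in $s$. Put $C_s(f,g)=P_s(fg)-P_sf\,P_sg$. From $\partial_sP_s=P_s\cD$ and \eqref{eq:D} we get $\partial_sC_s(f,g)=C_s(\cD f,g)+C_s(f,\cD g)+P_s(4zf'g')$. Hence, for every initial state,
\[
 \frac{d}{ds}\EV\big[\mu_s[f]\big]=\EV\big[\mu_s[\cD f]\big],\qquad\frac{d}{ds}\EV\big[\mu_s[f]\,\mu_s[g]\big]=\EV[J_s],
\]
where $J_s:=\mu_s[\cD f]\,\mu_s[g]+\mu_s[f]\,\mu_s[\cD g]+\mu_s[4zf'g']$. Second moments are locally bounded in $s$, so Fubini's theorem and the Markov property show that $N^f$ and $\mu_s[f]\,\mu_s[g]-\int_0^sJ_v\,dv$ are martingales. Comparing the latter with the integration by parts formula for $\mu_s[f]\,\mu_s[g]$ identifies $\langle N^f,N^g\rangle$.
\end{proof}

\section{De-Poissonization and the ranked process}\label{sec:ident}

The two propositions of this section hold for all $\theta>-\alpha$ and make no use of the transition kernel.

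\subsection{Martingales of $(\RANKED(\pi_t),\,t\ge0)$}

\begin{proposition}\label{prop:dePoi}
Let $(\mu_s,\,s\ge0)$ be an $\cM^a$-valued process whose total mass $M_s:=\|\mu_s\|$ is continuous, with $M_0=1$. Let $\zeta:=\inf\{s\ge0\colon M_s=0\}$. Suppose that the process solves $\MP(\theta)$ up to each of an increasing sequence of stopping times $H_n$ with $\lim_nH_n\ge\zeta$. Define $\pi_t$ by \eqref{eq:dePoi} and put $\bV_t:=\RANKED(\pi_{t/2})$. Then $\bV$ is continuous and, for every $q\in\cF$,
\begin{equation}\label{eq:mart}
 q(\bV_t)-\int_0^t\cB q(\bV_w)\,dw,\qquad t\ge0,
\end{equation}
is a martingale in the filtration $\cH_t:=\cG_{\rho(t/2)}$.
\end{proposition}

\begin{proof}
We work on $[0,\zeta)$, localizing by the $H_n$ and the hitting times of $1/n$ by $M$. For $k\ge1$, let $X_k(s)=\mu_s[z^k]$ and $N_k=N^{z^k}$, so that $X_1=M$. By \eqref{eq:D}, $\MP(\theta)$ gives
\[
 dM=dN_1+2\theta\,ds,\qquad dX_k=dN_k+2k(k-1-\alpha)X_{k-1}\,ds\quad(k\ge2),
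\]
and $d\langle N_j,N_k\rangle=4jk\,X_{j+k-1}\,ds$ for $j,k\ge1$.

First consider the clock $A_s:=\int_0^sdv/M_v$. By It\^o's formula, $\log M-2(\theta-1)A$ is a continuous local martingale on $[0,\zeta)$ with bracket $4A$. So a.s.\ on $\{A_{\zeta-}<\infty\}$, the mass $M_s$ has a limit in $(0,\infty)$ as $s\uparrow\zeta$. This contradicts $M_\zeta=0$ if $\zeta<\infty$, and it contradicts $A_{\zeta-}<\infty$ if $\zeta=\infty$. Hence $A$ is a.s.\ a homeomorphism from $[0,\zeta)$ onto $[0,\infty)$, with inverse $\rho$.

Next let $\bx_s=\RANKED(\mu_s/M_s)$ and $Y_k=X_k/M^k=q_{k-1}(\bx)$. For $k\ge2$, It\^o's formula shows that $dY_k$ has local martingale part $M^{-k}dN_k-kY_kM^{-1}dN_1$ and drift
\begin{multline*}
 \big(2k(k-1-\alpha)Y_{k-1}-2k\theta Y_k+2k(k+1)Y_k-4k^2Y_k\big)\,dA\\
 =2k\big((k-1-\alpha)Y_{k-1}-(k-1+\theta)Y_k\big)\,dA.
\end{multline*}
The four terms on the left come from $dX_k$, $dM$, $d\langle M\rangle$ and $d\langle X_k,M\rangle$, respectively. The local martingale parts give
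\[
 d\langle Y_j,Y_k\rangle=4jk\,(Y_{j+k-1}-Y_jY_k)\,dA.
\]
Any $q\in\cF$ is a polynomial in finitely many $q_m$. Applying It\^o's formula to this polynomial and comparing with \eqref{eq:B}, with $j=l+1$ and $k=m+1$, we find that
\[
 q(\bx_s)-2\int_0^s\cB q(\bx_v)\,dA_v
\]
is a continuous local martingale on $[0,\zeta)$. Up to time $\rho(t/2)<\zeta$ it is bounded by $\|q\|_\infty+t\|\cB q\|_\infty$, and at that time it equals \eqref{eq:mart}. Optional stopping shows that \eqref{eq:mart} is a martingale.

Finally, each $q_m(\bV)$ is continuous. The $q_m$ generate the topology of the compact space $\simp$, since they are continuous and separate points. So $\bV$ is continuous.
\end{proof}

\subsection{Identification with Petrov's diffusion}

The following uniqueness argument is standard.

\begin{proposition}\label{prop:unique}
Let $\bV$ be a continuous $\simp$-valued process with $\bV_0=\bx$, adapted to a filtration $(\cH_t,\,t\ge0)$ in which \eqref{eq:mart} is a martingale for all $q\in\cF$. Then $\bV\sim\EKP_\bx(\alpha,\theta)$.
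\end{proposition}

\begin{proof}
Let $\cF_n$ be the span of $1$ and the products $q_{m_1}\cdots q_{m_k}$ with $m_1+\cdots+m_k\le n$. This space is finite-dimensional and, by \eqref{eq:B}, invariant under $\cB$. So $T_t$ acts on it as the matrix exponential $e^{t\cB}$.

Fix $t_0\ge0$ and $E\in\cH_{t_0}$, and define linear functionals on $\cF_n$ by $\ell_t(q)=\EV[q(\bV_{t_0+t})\mathbf{1}_E]$. The martingale property gives $\ell_t=\ell_0+\int_0^t\ell_w\circ\cB\,dw$, whose only solution is $\ell_t=\ell_0\circ e^{t\cB}$. As $E$ and $n$ are arbitrary,
\[
 \EV\big[q(\bV_{t_0+t})\,\big|\,\cH_{t_0}\big]=T_tq(\bV_{t_0})
\]
for all $q\in\cF$, and by density for all $q\in C(\simp)$. Thus $\bV$ is a continuous Markov process with semi-group $(T_t,\,t\ge0)$, started from $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\theta\ge0$]
By Proposition \ref{prop:MP}, we may apply Proposition \ref{prop:dePoi} to $\SSSP_\pi(\alpha,\theta)$, with $H_n=\infty$. Proposition \ref{prop:unique} then gives the theorem.
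\end{proof}

\subsection{The parameter range $\theta\in(-\alpha,0)$}\label{sec:neg}

For negative $\theta$, the superprocess is built in stages. During each stage, one atom evolves without progeny, and the rest of the measure evolves with parameter $\theta+\alpha>0$.

\begin{definition}[\cite{SW}; see also {\cite[Section 3.4]{FPRW23}}]\label{def:neg}
Let $\theta\in(-\alpha,0)$. Start from $H_0=0$ and $\mu_0=\mu\in\cM^a$, and suppose that the path has been built on $[0,H_n]$. If $\mu_{H_n}=0$, put $H_{n+1}=H_n$. If not, write $\mu_{H_n}=b\delta(u)+\nu$, where $b\delta(u)$ is a largest atom (say the leftmost one) and $\nu\{u\}=0$. Conditionally on the path so far, take independent
\[
 Z\sim\BESQ_b(-2\alpha)\qquad\text{and}\qquad(\nu_s,\,s\ge0)\sim\SSSP_\nu(\alpha,\theta+\alpha).
\]
With $S$ the absorption time of $Z$, put $H_{n+1}=H_n+S$ and $\mu_{H_n+s}=Z_s\delta(u)+\nu_s$ for $0\le s\le S$. From time $H_\infty:=\lim_nH_n$ onwards, put $\mu_s=0$. The law of $(\mu_s,\,s\ge0)$ is $\SSSP_\mu(\alpha,\theta)$.
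\end{definition}

This process has weakly continuous paths \cite[Theorem 5.3]{SW}, and hence continuous total mass. The process $\FV(\alpha,\theta)$ is again defined by \eqref{eq:dePoi}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\theta\in(-\alpha,0)$]
The $H_n$ are stopping times, and $H_\infty\ge\zeta$ by construction. By Propositions \ref{prop:dePoi} and \ref{prop:unique}, it suffices to show that $(\mu_s,\,s\ge0)$ solves $\MP(\theta)$ up to each $H_n$.

Consider one stage, conditionally on the path up to its starting time $H_n$. By Definition \ref{def:kernel}, $\nu_s\{u\}=0$ a.s.\ for each $s$. By continuity in total variation, this holds for all $s$ simultaneously. So \eqref{eq:stat} gives
\begin{equation}\label{eq:add}
 \mu_{H_n+s}[f]_\theta=f(Z_s)+\nu_s[f]_{\theta+\alpha},\qquad0\le s\le S,\quad f\in\mathbb{R}[z].
\end{equation}
By It\^o's formula, up to time $S$ the process $f(Z)$ has drift $\cD f(Z_s)\,ds$, and its bracket with $g(Z)$ is $(4zf'g')(Z_s)\,ds$. By Proposition \ref{prop:MP}, $(\nu_s,\,s\ge0)$ solves $\MP(\theta+\alpha)$. By independence, both statements hold in the joint filtration of $Z$ and $(\nu_s)$, and the cross-brackets vanish. Add them, and use \eqref{eq:add} for the polynomials $f$, $\cD f$ and $4zf'g'$. This shows that $(\mu_{H_n+s},\,s\ge0)$ solves $\MP(\theta)$ up to $S$, conditionally on the path up to $H_n$.

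In the original time scale, this says that $N^f_{s\wedge H_{n+1}}-N^f_{s\wedge H_n}$, $f\in\mathbb{R}[z]$, are continuous $(\cG_s)$-local martingales with brackets $\int_{s\wedge H_n}^{s\wedge H_{n+1}}\mu_v[4zf'g']_\theta\,dv$. Different stages occupy non-overlapping time intervals, so their cross-brackets vanish. Summing over the first $n$ stages gives $\MP(\theta)$ up to $H_n$.
\end{proof}

\end{document}
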